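\documentclass[10pt,onecolumn,twoside]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{{\scriptscriptstyle\mathsf{T}}}
\newcommand{\av}{\boldsymbol{a}}
\newcommand{\bv}{\boldsymbol{b}}
\newcommand{\ev}{\boldsymbol{e}}
\newcommand{\gv}{\boldsymbol{g}}
\newcommand{\hv}{\boldsymbol{h}}
\newcommand{\wv}{\boldsymbol{w}}
\newcommand{\xv}{\boldsymbol{x}}
\newcommand{\dv}{\boldsymbol{\delta}}
\newcommand{\Dv}{\boldsymbol{\Delta}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}
\sloppy

\title{The Vector Broadcast Channel with Alternating CSIT and Topology: GDoF Region and Constant-Gap Sum Capacity}
\author{Claude}
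\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a wireless downlink, both the strength of each link and the channel state information at the transmitter (CSIT) can change over time. For the two-user broadcast channel whose CSIT alternates between perfect, delayed and absent, and whose links alternate between strong and weak, Chen, Elia and Jafar bounded the sum generalized degrees of freedom (GDoF) and found its value for several feedback policies.

This paper determines the entire GDoF region for all joint statistics of feedback and topology. No symmetry is assumed, any finite set of link strengths is allowed, and both current and delayed CSIT may have arbitrary precision. The converse compares the transmitted message with a second message drawn from one receiver's posterior distribution.

For alternating CSIT we also determine the sum capacity to within a constant. It equals $d_\Sigma\log\rho+\nu\log\log\rho+O(1)$ at signal-to-noise ratio $\rho$, with explicit $d_\Sigma$ and $\nu$. The second term can be present. With equal links and feedback from only one user, whether perfect or delayed, the sum capacity is $\log\rho+\log\log\rho+O(1)$. This gain is achieved by a signal set of Kakeya type.
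\end{abstract}

\section{Introduction}

In the two-user multiple-input single-output broadcast channel (MISO BC), a transmitter with two antennas serves two single-antenna receivers. Its capacity at high signal-to-noise ratio (SNR) depends sharply on the CSIT. For links of equal strength, the degrees of freedom (DoF) are known under delayed CSIT \cite{MAT}, mixed CSIT \cite{YKGY,GJ}, finite precision CSIT \cite{LSW,DJ}, and symmetric alternating CSIT \cite{TJSP}. For asymmetric alternating CSIT, the inner bound of \cite{CE} meets the outer bound of \cite{RHC}.

Chen, Elia and Jafar \cite{CEJ} let the link strengths alternate as well. They proved two outer bounds on the sum GDoF, valid for all statistics, and matched them for particular feedback policies. Two non-alternating settings with unequal links have since been solved. One is delayed CSIT over a fixed topology, now understood even for multi-antenna receivers \cite{ZhangGDoF}. The other is partial current CSIT without delayed feedback \cite{DYJ}. To our knowledge the general problem has remained open. At a finer scale, the capacity under delayed CSIT and equal links is known to within a constant \cite{VMA}, while the aligned images bounds of \cite{DJ} carry an error term of order $\log\log\rho$.

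This paper solves the general problem. Theorem~\ref{thm:region} gives the GDoF region for all statistics, with an error of at most $\log\log\rho+O(1)$ in each rate inequality. Theorem~\ref{thm:sum} gives the sum capacity under alternating CSIT to within a constant, and shows exactly when the $\log\log\rho$ term belongs to the capacity itself.

\section{System model for the topological BC}

\subsection{Channel, topology, and feedback models}
As in \cite{CEJ}, the two receivers observe
\begin{equation}
y_t=\rho^{A_{1,t}/2}\hv_t^\T\xv_t+u_t,\qquad z_t=\rho^{A_{2,t}/2}\gv_t^\T\xv_t+v_t ,
\end{equation}
where $\xv_t\in\mathbb C^2$ satisfies $\|\xv_t\|\le1$. The noises $u_t,v_t$ and the entries of $\hv_t,\gv_t$ are i.i.d.\ $\mathcal{CN}(0,1)$. The link exponents $A_{k,t}\in[0,1]$ describe the topology.

The feedback of user $k$ is described by two exponents $0\le\beta_{k,t}\le\gamma_{k,t}\le\infty$, in the spirit of \cite{CE}. The transmitter learns a current estimate $\hat\hv_t$ just before it sends $\xv_t$, and a delayed estimate $\check\hv_t$ just after. The vectors $\hat\hv_t$, $\check\hv_t-\hat\hv_t$ and $\hv_t-\check\hv_t$ are independent, with i.i.d.\ circular Gaussian entries of respective variances
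\[
1-\rho^{-\beta_{1,t}},\qquad \rho^{-\beta_{1,t}}-\rho^{-\gamma_{1,t}},\qquad \rho^{-\gamma_{1,t}} .
\]
The same holds for $\gv_t$ with $\beta_{2,t},\gamma_{2,t}$, independently across users and time. Both receivers know all channels and estimates.

\emph{Alternating CSIT} is the special case in which each user is always in one of three states $I_k\in\{P,D,N\}$:
\[
P:\ (\beta_k,\gamma_k)=(\infty,\infty),\qquad D:\ (\beta_k,\gamma_k)=(0,\infty),\qquad N:\ (\beta_k,\gamma_k)=(0,0).
\]

\subsection{Problem statement: GDoF region and sum capacity}
The state of slot $t$ is $(A_{k,t},\beta_{k,t},\gamma_{k,t})_{k=1,2}$. The state sequence is known to all and takes finitely many values. Each value has a limiting frequency. We call these frequencies the \emph{statistics}, and write $\avg{\cdot}$ for the average with respect to them. The setting of \cite{CEJ} is alternating CSIT with $A_k\in\{1,\alpha\}$, where the frequencies are denoted $\lambda_{I_1,I_2}^{A_1,A_2}$.

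The input $\xv_t$ is a function of two independent uniform messages $W_1,W_2$ and of the estimates available at time $t$. A rate pair $(R_1,R_2)$ is achievable if the average error probability can be made to vanish. The sum capacity is $C_\Sigma(\rho)$. The GDoF region is the set of limits of $(R_1,R_2)/\log\rho$ over achievable pairs as $\rho\to\infty$, and $d_\Sigma$ is the largest value of $d_1+d_2$ in it.

\subsection{Conventions and structure}
Logarithms have base 2, $L\triangleq\log\rho$, and $\rho$ is large. The letter $C$ denotes a positive constant that may change from line to line. It may depend on the statistics, but not on $\rho$ or on the code. The user other than $k$ is $k'$. We write $A_{\max}$ and $A_{\min}$ for the larger and the smaller of $A_1,A_2$, and we drop the time index when only one slot is involved.

We state the outer bounds first, then the GDoF region, then the sum capacity. The proofs of the outer bounds and the schemes are in the appendices.

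\section{Outer bounds}

For each state, define
\begin{equation}
p_k\triangleq(A_k-\beta_k)^+,\qquad q_k\triangleq(A_k-\gamma_k)^+ .
\end{equation}
These are the levels above the noise at which receiver $k$ sees the errors of the current and of the delayed estimate. For $\theta\ge0$, define
\begin{align}
\varphi_k(\theta)&\triangleq\max\bigl\{(A_{k'}-p_k)^+,\ (A_{k'}-q_k)^+-\theta(p_k-q_k)\bigr\},\\
B_k(\theta)&\triangleq\avg{A_k+\varphi_k(\theta)},\qquad\qquad S_k\triangleq B_k(0).
\end{align}
The function $\varphi_k$ is piecewise linear with at most one break point, and it is constant for $\theta\ge1$. Under alternating CSIT,
\begin{equation}\label{eq:Balt}
B_k(\theta)=\avg{A_{\max}}+\avg{A_{\min}\mathbf 1\{I_k=P\}}+\avg{(A_{\min}-\theta A_k)^+\mathbf 1\{I_k=D\}} .
\end{equation}

\begin{lemma}\label{lem:outer}
For any statistics, $k\in\{1,2\}$ and $\theta\in[0,1]$, every achievable pair satisfies $R_k\le\avg{A_k}L+C$ and
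\begin{equation}\label{eq:outer}
R_1+R_2+\theta R_k\le\bigl(B_k(\theta)+\theta\avg{A_k}\bigr)L+\log L+C .
\end{equation}
\end{lemma}

Under alternating CSIT the error term can be refined. Let
\begin{equation}
\nu_k\triangleq\avg{\mathbf 1\{I_k=N,\ I_{k'}\ne N,\ 0<A_k\le A_{k'}\}} .
\end{equation}

\begin{lemma}\label{lem:fine}
Under alternating CSIT, the following hold for every achievable pair.
\begin{itemize}
\item[(a)] For each fixed $\theta\in(0,1]$, inequality \eqref{eq:outer} holds without the term $\log L$, with $C$ depending on $\theta$.
\item[(b)] $R_1+R_2\le S_kL+\nu_k\log L+C$ for $k=1,2$.
\item[(c)] $R_1+R_2\le\frac12(S_1+S_2)L+C$.
\end{itemize}
\end{lemma}

Both lemmas are proved in Section~\ref{sec:outer}. The case $\theta=1$ of (a), and part (c), are constant-gap versions of the two bounds of \cite{CEJ}, and we prove them by the method of that paper.

\section{Optimal GDoF region for any feedback and any topology}

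Let $\Dc$ be the set of pairs $(d_1,d_2)$ such that, for $k=1,2$,
\begin{equation}\label{eq:region}
0\le d_k\le\avg{A_k},\qquad d_1+d_2\le B_k(\theta)+\theta\bigl(\avg{A_k}-d_k\bigr)\quad\text{for all }\theta\in[0,1].
\end{equation}
It suffices to impose \eqref{eq:region} for $\theta$ in the finite set $\Theta$ formed by $0$, $1$ and the break points of $B_1$ and $B_2$. Thus $\Dc$ is a polygon.

\begin{theorem}\label{thm:region}
For any statistics, the GDoF region is $\Dc$. Moreover, for every $(d_1,d_2)\in\Dc$ the pair $\bigl((d_1L-C)^+,(d_2L-C)^+\bigr)$ is achievable.
\end{theorem}
\begin{IEEEproof}
The converse is Lemma~\ref{lem:outer}. The scheme is given in Sections~\ref{sec:markov}--\ref{sec:alloc}.
\end{IEEEproof}

\subsection{Two-state topologies}
Theorem~\ref{thm:region} answers the question of \cite{CEJ} in closed form.

\begin{proposition}\label{prop:two}
Consider alternating CSIT with $A_k\in\{1,\alpha\}$, $0<\alpha\le1$, and arbitrary $\lambda_{I_1,I_2}^{A_1,A_2}$. The GDoF region is given by \eqref{eq:Balt} and \eqref{eq:region} with $\theta\in\{0,\alpha,1\}$, and
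\begin{equation}\label{eq:dsum}
d_\Sigma=\min\Bigl\{S_1,\ S_2,\ \min_{w_1,w_2\in\{0,1,1/\alpha\}}\frac{\avg{A_1+A_2}+w_1B_1(1/w_1)+w_2B_2(1/w_2)}{1+w_1+w_2}\Bigr\},
\end{equation}
where $w_kB_k(1/w_k)$ is read as $0$ when $w_k=0$.
\end{proposition}
\begin{IEEEproof}
The break points $A_{\min}/A_k$ in \eqref{eq:Balt} lie in $\{\alpha,1\}$. Fix $0\le d\le\min_kS_k$. On the line $d_1+d_2=d$, the remaining constraints read $0\le d_k\le U_k$, where $U_k=\min_w\{\avg{A_k}+w(B_k(1/w)-d)\}$ and $w$ ranges over $\{0,1,1/\alpha\}$. We have $U_k\ge0$ because $B_k(\theta)+\theta\avg{A_k}\ge S_k$. Hence the line meets $\Dc$ if and only if $d\le U_1+U_2$, which gives \eqref{eq:dsum}.
\end{IEEEproof}

\begin{remark}
The two outer bounds of \cite[Lemma~2]{CEJ} are the term $w_1=w_2=1$ in \eqref{eq:dsum} and the average $(S_1+S_2)/2$.
\end{remark}

\begin{example}
Take the fixed topology $(A_1,A_2)=(1,\alpha)$. Let $\lambda_P^k$ and $\lambda_D^k$ be the fractions of time that user $k$ spends in states $P$ and $D$. The region is given by $0\le d_1\le1$, $0\le d_2\le\alpha$ and
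\[
d_1+d_2\le1+\alpha\min_k(\lambda_P^k+\lambda_D^k),\qquad
(1+\alpha)d_1+d_2\le1+\alpha+\alpha\lambda_P^1,\qquad
d_1+2d_2\le1+\alpha+\alpha\lambda_P^2 .
\]
Table~\ref{tab:fixed} lists the nine non-alternating cases. Its row $(D,D)$ is the known case mentioned in the introduction.
\end{example}

\begin{table}[ht]
\caption{Fixed topology $(1,\alpha)$ with $0<\alpha<1$. The last column is the coefficient of $\log\log\rho$ in Theorem~\ref{thm:sum}.}
\label{tab:fixed}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
$(I_1,I_2)$ & outer bound of \cite{CEJ} & $d_\Sigma$ & $\nu$\\\hline
$(P,P)$ & $1+\alpha$ & $1+\alpha$ & 0\\
$(P,D)$ & $1+2\alpha/3$ & $1+\alpha/2$ & 0\\
$(D,P)$ & $1+2\alpha/3$ & $1+\alpha^2/(1+\alpha)$ & 0\\
$(D,D)$ & $1+\alpha/3$ & $1+\alpha^2/(1+2\alpha)$ & 0\\
$(P,N)$ & $1+\alpha/2$ & $1$ & 1\\
$(D,N)$ & $1+\alpha/3$ & $1$ & 1\\
$(N,P)$ & $1+\alpha/2$ & $1$ & 0\\
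$(N,D)$ & $1+\alpha/3$ & $1$ & 0\\
$(N,N)$ & $1$ & $1$ & 0\\\hline
\end{tabular}
\end{table}

\begin{example}
Earlier converses for alternating CSIT upgrade every $N$ to $D$, or every $D$ to $P$. With unequal links this is not enough. Let $\lambda_{D,P}^{1,\alpha}=\lambda_{N,P}^{1,1}=1/2$ and $0<\alpha<1$. The point $(1-\alpha/2,\alpha)$ lies in the GDoF regions of both upgraded channels. However, it violates the inequality $(1+\alpha)d_1+d_2\le1+\alpha$, which is \eqref{eq:region} with $k=1$ and $\theta=\alpha$.
\end{example}

\subsection{Equal links and imperfect feedback}
For $A_1=A_2=1$ and $\gamma_k\le1$, the region becomes
\[
0\le d_k\le1,\qquad d_1+d_2+d_k\le2+\avg{\beta_k},\qquad d_1+d_2\le1+\avg{\gamma_k},\qquad k=1,2 .
\]
This is the inner bound of \cite[Proposition~1]{CE}, which was shown there to be optimal when the delayed CSIT is good enough. For i.i.d.\ fading it is therefore always optimal. In this special case the last inequality can also be obtained from aligned images, as in \cite{RHC}.

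\section{Sum capacity of the BC with alternating CSIT}

We say that $\Dc$ has a \emph{sum-rate edge} if $d_1+d_2$ attains its maximum over $\Dc$ at more than one point.

\begin{theorem}\label{thm:sum}
Under alternating CSIT, for any statistics,
\begin{equation}
C_\Sigma(\rho)=d_\Sigma\log\rho+\nu\log\log\rho+O(1).
\end{equation}
Here $\nu=\nu_k$ if $\Dc$ has a sum-rate edge and $S_k<S_{k'}$. If there is no sum-rate edge, or if $S_1=S_2$, then $\nu=0$.
\end{theorem}
\begin{IEEEproof}
The lower bound follows from Theorem~\ref{thm:region} when $\nu=0$. For $\nu>0$ it is proved in Sections~\ref{sec:kakeya} and~\ref{sec:gain}. We prove the upper bound here.

A sum-rate edge must lie on a constraint with $\theta=0$, so in that case $d_\Sigma=\min_kS_k$. Lemma~\ref{lem:fine}(b) gives the claim if $S_1\ne S_2$, and Lemma~\ref{lem:fine}(c) gives it if $S_1=S_2$.

Now suppose there is no sum-rate edge. Let $\Dc'$ be defined by \eqref{eq:region} with $\theta\in\Theta\setminus\{0\}$, so that $\Dc=\Dc'\cap\{d_1+d_2\le\min_kS_k\}$. Suppose that some $(d_1,d_2)\in\Dc'$ had $d_1+d_2>d_\Sigma$. Then $d_\Sigma=\min_kS_k\ge\avg{A_{\max}}\ge\max_kd_k$. The points $(d_1,d_\Sigma-d_1)$ and $(d_\Sigma-d_2,d_2)$ would then be distinct maximizers in $\Dc$, a contradiction. So the maximum of $d_1+d_2$ over $\Dc'$ is also $d_\Sigma$. By linear programming duality, the inequality $d_1+d_2\le d_\Sigma$ is a nonnegative combination of the finitely many constraints of $\Dc'$. Each of these holds for the rates up to a constant, by Lemmas~\ref{lem:outer} and~\ref{lem:fine}(a).
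\end{IEEEproof}

\begin{example}
Let $A_1=A_2=1$, and let the CSIT state be always $(N,P)$, or always $(N,D)$. Then $\Dc$ is the triangle $d_1+d_2\le1$, with $S_1=1$, $S_2=2$ and $\nu_1=1$. Hence
\[
C_\Sigma(\rho)=\log\rho+\log\log\rho+O(1).
\]
Feedback from one user gives no DoF gain \cite{DJ}, but it gives an unbounded capacity gain. In particular, the term $\log L$ in Lemma~\ref{lem:outer} is needed, with coefficient one.
\end{example}

\section{Conclusions}

The GDoF region of the two-user topological BC is the polygon \eqref{eq:region}, for all statistics of feedback and topology. Each of its sloped sides depends on the feedback of only one user. Under alternating CSIT, every side other than the sum-rate edge is accurate to within a constant, and the sum-rate edge is displaced by $\nu\log\log\rho+O(1)$.

Two finer questions are not settled here. One is the shape of the capacity region, to within a constant, near the two ends of the sum-rate edge. The other is the coefficient of $\log\log\rho$ when the feedback has partial precision.

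\section{Appendix - Proof of outer bounds (Lemmas~\ref{lem:outer} and~\ref{lem:fine})}\label{sec:outer}

By symmetry we take $k=1$. Consider a code of length $n$, let $\Omega$ denote all channels and estimates, and put
\[
J\triangleq I(W_2;y^n|W_1,\Omega),\qquad J'\triangleq I(W_2;z^n|W_1,\Omega).
\]
We have $h(y_t)-h(u_t)\le A_{1,t}L+2$, so Fano's inequality gives
\begin{equation}\label{eq:fano}
n(R_1-\epsilon_n)\le I(W_1,W_2;y^n|\Omega)-J\le\sum_t(A_{1,t}L+2)-J,\qquad n(R_2-\epsilon_n)\le J',
\end{equation}
with $\epsilon_n\to0$. This proves $R_1\le\avg{A_1}L+C$. It also reduces \eqref{eq:outer} to an upper bound on $J'-(1+\theta)J$.

Let $\Nc$ be the set of $(N,N)$ slots in the proofs of Lemma~\ref{lem:fine}(b) and (c), and let it be empty otherwise. For $t\in\Nc$ we set $\gv_t=\hv_t$, as in \cite{CEJ}. This does not change the quantities in \eqref{eq:fano}. Indeed, each involves the outputs of only one receiver, and the other receiver's channels on $\Nc$ are independent of everything else in it.

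\subsection{Proof of Lemma~\ref{lem:outer}}
The proof rests on the observation behind aligned images \cite{DJ}: two distant inputs rarely give the same output through an uncertain channel. We use it in the following form.

\begin{lemma}\label{lem:dv}
Let $\ev\sim\mathcal{CN}(0,\sigma^2\mathbf I)$, and let $U$ be any random variable. Let $\dv\in\mathbb C^2$ and $c\in\mathbb C$ be functions of $U$, with $\dv$ bounded. Then
\[
I(\ev;U)\ge\E\log(1+\sigma^2\|\dv\|^2)-(\log\mathrm e)\,\E|\ev^\T\dv+c|^2 .
\]
\end{lemma}
\begin{IEEEproof}
Fix $U$, and put $f(\ev)=-|\ev^\T\dv+c|^2$ and $s=\sigma^2\|\dv\|^2$. Under the unconditional law $P_{\ev}$, the mean of $\exp f$ is
\[
(1+s)^{-1}\exp\bigl(-|c|^2/(1+s)\bigr)\le(1+s)^{-1}.
\]
The Donsker--Varadhan inequality $D(P\|Q)\ge\E_Pf-\ln\E_Q\exp f$, in nats, gives $D(P_{\ev|U}\|P_{\ev})\ge\E[f|U]+\ln(1+s)$. Now average over $U$.
\end{IEEEproof}

\subsubsection{A second message}
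Draw $W_2'$ from the conditional law of $W_2$ given $(W_1,y^n,\Omega)$, conditionally independently of everything else. This is the copy construction of \cite{ZY}. Then
\begin{equation}\label{eq:law}
(W_1,W_2',y^n,\Omega)\ \text{ has the same law as }\ (W_1,W_2,y^n,\Omega).
\end{equation}
Let $\xv_t'$ be the input that the encoder produces from $(W_1,W_2')$ and the same estimates, and put $\Dv_t=\xv_t-\xv_t'$. By \eqref{eq:law}, the variable $u_t'=y_t-\rho^{A_{1,t}/2}\hv_t^\T\xv_t'$ is $\mathcal{CN}(0,1)$. Hence
\begin{equation}\label{eq:close}
\E|\rho^{A_{1,t}/2}\hv_t^\T\Dv_t|^2=\E|u_t'-u_t|^2\le4 .
\end{equation}

Next we record the size of $\Dv_t$. Put $M_t=\lceil L\max(A_{2,t},p_{1,t})\rceil$ if $\theta>0$, and $M_t=\lceil L\max(A_{2,t},q_{1,t})\rceil$ if $\theta=0$. Let $j_t$ be the largest $j\in\{0,\dots,M_t\}$ such that $\|\Dv_t\|^2\le2^{2-j}$. If $j_t<M_t$, then $\|\Dv_t\|^2>2^{-j_t}$. Therefore
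\begin{equation}\label{eq:scale}
\log(1+\rho^{A_1-\gamma_1}\|\Dv\|^2)\ge(q_1L-j)^+,\qquad
\log(1+\rho^{A_1-\beta_1}\|\Dv\|^2)\ge(p_1L-j)^+ ,
\end{equation}
where the second inequality is claimed, and used, only for $\theta>0$.

\subsubsection{The error of the current estimate}
Write $W=(W_1,W_2,W_2')$. Each of $W_2$ and $W_2'$ is independent of $(W_1,\Omega)$. By data processing,
\[
J\ge I(W_2;W_2'|W_1,\Omega)=H(W_2')-H(W_2'|W_1,W_2,\Omega)\ge I(\Omega;W_2'|W_1,W_2)=I(\Omega;W).
\]
Let $\Omega_t$ consist of $\hat\hv_t$, $\hat\gv_t$ and all channels and estimates of earlier slots, and let $\Omega_{n+1}=\Omega$. The error $\ev_t=\hv_t-\hat\hv_t$ is independent of $\Omega_t$, and it is a function of $\Omega_{t+1}$. Hence
\[
I(\Omega;W)\ge\sum_tI(\Omega_{t+1};W|\Omega_t)\ge\sum_tI(\ev_t;W,\Omega_t).
\]
By causality, $\Dv_t$ is a function of $(W,\Omega_t)$. Apply Lemma~\ref{lem:dv} with $\dv=\rho^{A_{1,t}/2}\Dv_t$ and $c=\hat\hv_t^\T\dv$. With \eqref{eq:close} and \eqref{eq:scale}, this gives, for $\theta>0$,
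\begin{equation}\label{eq:one}
J\ge\sum_t\E(p_{1,t}L-j_t)^+-nC .
\end{equation}

\subsubsection{The error of the delayed estimate}
Let $\tilde\hv$ collect the vectors $\tilde\hv_t=\hv_t-\check\hv_t$ for $t\notin\Nc$. Let $\check\Omega$ be $\Omega$ without the channels $\hv_t$, $t\notin\Nc$, so that $\Omega$ is equivalent to $(\check\Omega,\tilde\hv)$. Put
\[
V=(W_1,y_{\Nc},\check\Omega),\qquad J_0=I(W_2;y_{\Nc}|W_1,\Omega).
\]
The encoder never learns $\tilde\hv$, so $\tilde\hv$ is independent of $(V,W_2,z^n)$. By \eqref{eq:law}, it is also independent of $(V,W_2')$. Therefore
\begin{align*}
J-J_0&=I(W_2;y^n|V,\tilde\hv)\ge I(W_2;W_2'|V,\tilde\hv)\\
&=H(W_2'|V)-H(W_2'|V,W_2,\tilde\hv)\\
&=I(W_2;W_2'|V)+I(\tilde\hv;V,W_2,W_2').
\end{align*}
The vectors $\tilde\hv_t$ are independent, so the last term is at least $\sum_{t\notin\Nc}I(\tilde\hv_t;V,W_2,W_2')$. Apply Lemma~\ref{lem:dv} with the same $\dv$ and with $c=\check\hv_t^\T\dv$. This gives
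\begin{equation}\label{eq:two}
J\ge J_0+I(W_2;W_2'|V)+\sum_{t\notin\Nc}\E(q_{1,t}L-j_t)^+-nC .
\end{equation}

\subsubsection{The other receiver}
The noise $v^n$ is independent of $(V,W_2,W_2')$. Hence
\[
J'-J_0\le I(W_2;z^n|V,\tilde\hv)=I(W_2;z^n|V)\le I(W_2;W_2'|V)+\sum_t\bigl[h(z_t|V,W_2')-h(v_t)\bigr].
\]
For $t\in\Nc$, subtract $\rho^{(A_2-A_1)/2}y_t$ from $z_t$. Only noise remains, so the bracket is at most $(A_2-A_1)^+L+1=\varphi_1(\theta)L+1$.

For $t\notin\Nc$, subtract $\rho^{A_2/2}\gv_t^\T\xv_t'$ instead. This leaves $\xi=\rho^{A_2/2}\gv^\T\Dv+v$. With $\kappa=(A_2L-j)^+$ we have $2^{-\kappa}|\xi|^2\le8\|\gv\|^2+2|v|^2$, whose mean is $18$. Thus
\[
h(\xi)\le H(j)+h(\xi|j)=H(j)+\E\kappa+h(2^{-\kappa/2}\xi\,|\,j)\le H(j)+\E\kappa+\log(18\pi\mathrm e).
\]
Altogether,
\begin{equation}\label{eq:three}
J'\le J_0+I(W_2;W_2'|V)+\sum_{t\notin\Nc}\bigl[\E(A_{2,t}L-j_t)^++H(j_t)\bigr]+\sum_{t\in\Nc}\varphi_{1,t}(\theta)L+nC .
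\end{equation}

\subsubsection{Combining the three bounds}
Subtract \eqref{eq:two} and $\theta$ times \eqref{eq:one} from \eqref{eq:three}, and use the inequality $H(j)+\E f(j)\le\log\sum_j2^{f(j)}$. We obtain
\begin{equation}\label{eq:key}
J'-(1+\theta)J\le\sum_{t\notin\Nc}\log G_t+\sum_{t\in\Nc}\varphi_{1,t}(\theta)L+nC,\qquad
G_t\triangleq\sum_{j=0}^{M_t}\rho^{\psi_t(j/L)},
\end{equation}
where
\[
\psi(s)\triangleq(A_2-s)^+-(q_1-s)^+-\theta(p_1-s)^+ .
\]
The function $\psi$ is nondecreasing on $[0,q_1]$, convex on $[q_1,p_1]$, and nonincreasing on $[p_1,\infty)$. Its maximum is therefore $\max\{\psi(q_1),\psi(p_1)\}=\varphi_1(\theta)$. Hence $G_t\le(L+2)\rho^{\varphi_{1,t}(\theta)}$. Combining \eqref{eq:fano} with \eqref{eq:key} and letting $n\to\infty$ proves \eqref{eq:outer}.

\subsection{Proof of Lemma~\ref{lem:fine}(a) for $\theta<1$, and of Lemma~\ref{lem:fine}(b)}
Let $0<\theta<1$. On $[0,\max(A_2,p_1)]$ the function $\psi$ has at most three linear pieces. Their slopes lie in $\{\theta-1,\theta,\theta+1,-1\}$, so none is zero. Thus $G_t$ consists of at most three geometric series, with ratios that differ from $1$ and do not depend on $\rho$, and at most one further term. This gives $G_t\le C\rho^{\varphi_{1,t}(\theta)}$, which proves (a) for $\theta<1$.

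Let $\theta=0$. Then $\psi=A_2-q_1$ on $[0,\min(A_2,q_1)]$, and $\psi$ has slope $\pm1$ on the rest of $[0,\max(A_2,q_1)]$. Hence
\[
G_t\le L\min(A_2,q_1)\,\rho^{A_2-q_1}+C\rho^{(A_2-q_1)^+}.
\]
This is at most $C\rho^{\varphi_1(0)}$ unless $0<q_1\le A_2$, in which case it is at most $CL\rho^{\varphi_1(0)}$. Under alternating CSIT, $q_1=A_1$ if $I_1=N$, and $q_1=0$ otherwise. The exceptional slots outside $\Nc$ therefore have frequency $\nu_1$. This proves (b).

\subsection{Proof of Lemma~\ref{lem:fine}(a) for $\theta=1$, and of Lemma~\ref{lem:fine}(c)}
We follow the virtual-receiver argument of \cite{TJSP,CEJ}, keeping track of constants.

\subsubsection{One slot}
Suppose that $U$ includes $\gv$, and that $(\hv,u,v)$ is independent of $(U,\xv)$. Let $y^\circ$ be an output like $y$, formed with an independent copy $(\hv^\circ,u^\circ)$ of $(\hv,u)$. The two outputs are conditionally independent given the input and the channels, so
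\[
I(\xv;y,y^\circ|U,\hv,\hv^\circ)\le2I(\xv;y|U,\hv).
\]
Write $\gv=\mu\hv+\mu^\circ\hv^\circ$. Then $z-\rho^{(A_2-A_1)/2}(\mu y+\mu^\circ y^\circ)$ is pure noise, of conditional variance $1+\rho^{A_2-A_1}(|\mu|^2+|\mu^\circ|^2)$. By Cramer's rule, $\E\log(1+|\mu|^2+|\mu^\circ|^2)$ is finite. Hence
\begin{equation}\label{eq:slot}
I(\xv;y,z|U,\hv)\le2I(\xv;y|U,\hv)+\varphi_1(1)L+C ,
\end{equation}
since $\varphi_1(1)=(A_2-A_1)^+$ when $I_1\ne P$. When $I_1=P$ we have $\varphi_1(1)=A_2$, and \eqref{eq:slot} follows from the power constraint alone.

\subsubsection{Many slots}
Let $\Tc$ be a set of slots and let $Y$ be side information, of one of two kinds. Either $\Tc$ contains all slots and $Y$ is empty, or $I_1=N$ throughout $\Tc$ and $Y$ consists of outputs outside $\Tc$. Expand $I(W_2;y_\Tc,z_\Tc|W_1,Y,\Omega)$ by the chain rule in time order.

In slot $t$, let $U$ consist of $W_1$, $Y$, the earlier outputs of both receivers in $\Tc$, and all of $\Omega$ except $\hv_t$ and its delayed estimate. In both cases the independence needed for \eqref{eq:slot} holds whenever $I_{1,t}\ne P$. Also, the term $I(\xv_t;y_t|U,\hv_t)=h(y_t|U,\hv_t)-h(u_t)$ can only increase when the earlier outputs $z$ are removed from the conditioning. Summing \eqref{eq:slot} gives
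\begin{equation}\label{eq:many}
I(W_2;z_\Tc|W_1,Y,\Omega)\le2I(W_2;y_\Tc|W_1,Y,\Omega)+\sum_{t\in\Tc}\varphi_{1,t}(1)L+nC .
\end{equation}
The first case, together with \eqref{eq:fano}, proves (a) for $\theta=1$.

\subsubsection{The averaged bound}
Let $\Tc_0$ be the slots in which neither user is in state $N$, and let $\Tc_k$ be those in which only user $k$ is. Let $\bar y$ collect, for $t\in\Nc$, the output of the weaker receiver, with ties broken arbitrarily. Put $Y=(y_{\Tc_2},\bar y)$ and $Z=(z_{\Tc_1},\bar y)$, and write $[f]_\Tc=L\sum_{t\in\Tc}f_t$. Below, all terms are conditioned on $\Omega$, and terms of size $n(C+\epsilon_n)$ are omitted. We have
\begin{align*}
nR_1&\le I(W_1;Y)+I(W_1;y_{\Tc_1}|Y)+[A_1]_{\Tc_0}+[A_1-A_{\min}]_{\Nc},\\
2I(W_1;y_{\Tc_1}|Y)&\le[2A_1]_{\Tc_1}-2I(W_2;y_{\Tc_1}|W_1,Y)\le[A_1+A_{\max}]_{\Tc_1}-I(W_2;z_{\Tc_1}|W_1,Y),\\
2I(W_1;Y)&\le I(W_1;Y|W_2)+[A_1]_{\Tc_2}+[A_{\min}]_{\Nc}-I(W_2;Y|W_1).
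\end{align*}
The first line uses Fano's inequality and $\gv_t=\hv_t$ on $\Nc$. The second uses \eqref{eq:many}. The third bounds one copy of $I(W_1;Y)$ by $I(W_1;Y|W_2)$, and writes the other as $I(W_1,W_2;Y)-I(W_2;Y|W_1)$.

Since $I(W_2;Y,z_{\Tc_1}|W_1)\ge I(W_2;Z|W_1)$, it follows that
\[
2nR_1\le I(W_1;Y|W_2)-I(W_2;Z|W_1)+[2A_1]_{\Tc_0}+[A_1+A_{\max}]_{\Tc_1}+[A_1]_{\Tc_2}+[2A_1-A_{\min}]_{\Nc}.
\]
Add the same inequality with the users exchanged. The mutual informations cancel. Each slot contributes $2A_{\max}L$, plus $A_{\min}L$ for each user not in state $N$. By \eqref{eq:Balt}, the average contribution is $(S_1+S_2)L$. This proves (c).

\section{Appendix - Schemes}

All results use one block-Markov scheme with quantized interference and backward decoding. This architecture is taken from \cite{YKGY,CE,YYGK}. What is specific here is the choice of the private signals. Each is sent in one of the three modes of Table~\ref{tab:modes}.

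\begin{table}[ht]
\caption{Summary of modes for the private signal of user 2, per slot and up to an additive constant}
\label{tab:modes}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}\hline
Mode & allowed when & $H_1$ at most & $T_1$ at least & $F_2$ at least\\\hline
quiet & always & $0$ & $A_1L$ & $(A_2-p_1)^+L$\\
loud & $q_1<p_1$ & $(p_1-q_1)L$ & $A_1L$ & $(A_2-q_1)^+L$\\
Kakeya & $I_1=N$, $I_2\ne N$, $0<A_1\le A_2$ & $K$ & $A_1L-K+\log K$ & $(A_2-A_1)L+K$\\\hline
\end{tabular}
\end{table}

\subsection{The block-Markov scheme}\label{sec:markov}
In each slot, let $c,a_1,a_2,b_1,b_2$ be independent and uniform on the complex disc of radius $1/5$. Write $a=(a_1,a_2)$ and $b=(b_1,b_2)$. The transmitter sends
\[
\xv=[c\ \ 0]^\T+\av+\bv .
\]
The vector $\av$ is the image of $a$ under a linear map of norm at most one, which depends on the state, the mode and the current estimates. The vector $\bv$ is obtained from $b$ in the same way. Thus $\|\xv\|\le1$. The modes are drawn at random given the state, independently across slots, as part of the code.

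After the slot, the transmitter computes a discrete description $\eta_1$ from $b$ and the estimates of that slot. It computes $\eta_2$ from $a$ in the same way. From now on, $\Omega$ denotes the state, modes, channels and estimates of one slot. Averaging over the statistics, define
\begin{align*}
H_1&=H(\eta_1|\Omega),& T_1&=I(c;y|a,\eta_1,\Omega),& F_1&=I(a;y|c,\eta_1,\eta_2,\Omega),\\
H_2&=H(\eta_2|\Omega),& T_2&=I(c;z|b,\eta_2,\Omega),& F_2&=I(b;z|c,\eta_1,\eta_2,\Omega).
\end{align*}

\begin{lemma}\label{lem:inner}
A pair $(R_1,R_2)$ is achievable if, for $k=1,2$,
\begin{equation}\label{eq:inner}
H_k\le R_{k'},\qquad R_k+H_k<T_k,\qquad R_1+R_2<T_k+F_{k'} .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Split $R_k$ into a common part $R_k^c=(R_k-H_{k'}-F_k)^+$ and a private part $R_k^p=R_k-R_k^c$. Put $R_0=H_1+H_2+R_1^c+R_2^c+\epsilon$. By \eqref{eq:inner},
\[
H_2+R_1^c=\max(H_2,R_1-F_1)\le R_1,\qquad H_1+R_2^c=\max(H_1,R_2-F_2)<T_1-R_1 .
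\]
For small $\epsilon>0$ it follows that
\begin{equation}\label{eq:mac}
R_0<T_1,\qquad R_1^p\le H_2+F_1,\qquad R_0+R_1^p<H_2+T_1 ,
\end{equation}
and likewise for user 2. Lower each positive private rate slightly, so that the middle inequality is strict. If $R_1^p=0$, only the first inequality is needed below.

Use $Q+1$ blocks of length $n$. For each block, draw independent i.i.d.\ codebooks for $c$, $a$ and $b$, with rates $R_0$, $R_1^p$ and $R_2^p$. After each of the first $Q$ blocks, the transmitter compresses $(\eta_1^n,\eta_2^n)$ into $n(H_1+H_2+\epsilon)$ bits. The side information is the states, modes and estimates, which everyone knows. The compression succeeds with probability tending to one, because over the random codebooks the descriptions are independent across slots.

The common codeword of the next block carries these bits, together with new common parts of both messages. Block $Q+1$ carries only these bits, with $\av=\bv=0$. Receiver 1 can decode that block because $R_0<T_1\le I(c;y|a,b,\Omega)$, and so can receiver 2.

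The receivers now decode backward. Suppose receiver 1 knows $(\eta_1^n,\eta_2^n)$ for some block. The common index of that block is independent of its codebooks, channels and noises. Averaged over the codebook of user 2, the sequence $b^n$ is i.i.d. So receiver 1 faces a memoryless multiple-access channel with inputs $(c,a)$, output $Y_1=(y,\eta_1,\eta_2)$, and state $\Omega$ known to the receiver. Given $\Omega$, the description $\eta_2$ is a function of $a$, and $\eta_1$ is independent of $(c,a)$. Therefore
\[
I(c;Y_1|a,\Omega)=T_1,\qquad I(a;Y_1|c,\Omega)=H_2+F_1,\qquad I(c,a;Y_1|\Omega)\ge H_2+T_1 .
\]
Hence \eqref{eq:mac} implies the three random coding conditions for this multiple-access channel \cite{EK}. Receiver 1 recovers both indices, and with them the descriptions of the preceding block. The same argument applies to receiver 2.

By a union bound over the blocks, the error probability vanishes as $n\to\infty$, so some deterministic code does as well. Finally let $Q\to\infty$.
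\end{IEEEproof}

\subsection{Quiet and loud modes}\label{sec:modes}
We describe $\bv$. The modes for $\av$ are obtained by exchanging the users. Choose an orthonormal basis $\wv,\wv^\perp$, as a function of $\hat\hv$, with $\hat\hv^\T\wv^\perp=0$. Send
\[
\bv=\rho^{-\sigma/2}\bigl(b_1\wv^\perp+\rho^{-(A_1-p_1)/2}b_2\wv\bigr).
\]
In the \emph{quiet} mode, $\sigma=p_1$ and $\eta_1=0$. In the \emph{loud} mode, $\sigma=q_1$ and $\eta_1$ is the Gaussian integer nearest to $\chi\triangleq\rho^{A_1/2}\check\hv^\T\bv$.

\subsubsection{The bounds on $H_1$ and $T_1$}
Since $\rho^{-\beta_1}\le\rho^{p_1-A_1}$, both $\rho^{A_1/2}\hv^\T\bv$ and $\rho^{A_1/2}\check\hv^\T\bv$ have power at most $\rho^{p_1-\sigma}$. So in the loud mode $H(\eta_1)\le(p_1-q_1)L+C$. In that mode, $\rho^{A_1/2}(\hv-\check\hv)^\T\bv$ has power at most $\rho^{A_1-\gamma_1-q_1}\le1$. In both modes, therefore,
\begin{equation}\label{eq:resid}
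\E|\rho^{A_1/2}\hv^\T\bv-\eta_1|^2\le C .
\end{equation}
Let $X=\rho^{A_1/2}\hv^\T[c\ \ 0]^\T$. Then $h(X|\Omega)\ge A_1L-C$. By \eqref{eq:resid}, $X$ can be estimated from $(y,a,\eta_1,\Omega)$ with bounded mean square error. Hence $T_1\ge A_1L-C$ in this slot.

\subsubsection{The bound on $F_2$}
Let $\xi=\rho^{A_2/2}\gv^\T\bv$, and let $\av$ be quiet or loud. By the analogue of \eqref{eq:resid} for user 2, $\xi$ can be estimated from $(z,c,\eta_2,\Omega)$ with bounded mean square error. So in this slot
\begin{equation}\label{eq:F}
F_2\ge h(\xi|\eta_1,\Omega)-C .
\end{equation}
In the quiet mode, $h(\xi|\Omega)\ge h(\xi|b_2,\Omega)\ge(A_2-p_1)L-C$, because $\gv$ is independent of $\wv^\perp$.

In the loud mode, $\chi$ lies in a unit square determined by $\eta_1$. Hence
\begin{equation}\label{eq:joint}
h(\xi|\eta_1,\Omega)\ge h(\xi,\chi|\Omega)-H(\eta_1|\Omega).
\end{equation}
The linear map $b\mapsto(\xi,\chi)$ has squared determinant $\rho^{A_2+p_1-2q_1}|\det[\gv\ \check\hv]|^2$ in absolute value. Since $q_1<p_1$ forces $\gamma_1>0$, we have $\E\log|\det[\gv\ \check\hv]|^2\ge-C$. So the right side of \eqref{eq:joint} is at least $(A_2-q_1)L-C$. Together with $F_2\ge0$, this proves the first two rows of Table~\ref{tab:modes}.

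\subsection{Achieving the region $\Dc$}\label{sec:alloc}
Let $\bv$ be loud with a probability $\tau$ that depends on the state, and quiet otherwise. Put
\[
\ell_1=\avg{\tau(p_1-q_1)},\qquad f_2=\avg{\tau(A_2-q_1)^++(1-\tau)(A_2-p_1)^+},
\]
and define $\ell_2$ and $f_1$ from the modes of $\av$ in the same way. Table~\ref{tab:modes} gives a constant $C_0>0$ such that
\begin{equation}\label{eq:HTF}
H_k\le\ell_kL+C_0,\qquad T_k\ge\avg{A_k}L-C_0,\qquad F_k\ge f_kL-C_0 .
\end{equation}

\begin{lemma}\label{lem:alloc}
Let $d_1,d_2\ge0$ satisfy \eqref{eq:region} for one value of $k$. Then the modes of user $k'$ can be chosen so that
\[
\ell_k\le\min\{d_{k'},\ \avg{A_k}-d_k\},\qquad d_1+d_2\le\avg{A_k}+f_{k'} .
\]
\end{lemma}
\begin{IEEEproof}
Take $k=1$. If $d_2\le\avg{A_1}-d_1$, then $\tau=0$ works. Otherwise, maximize $f_2$ subject to $\ell_1\le\avg{A_1}-d_1$ and $0\le\tau\le1$. By linear programming duality, the maximum equals
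\[
\min_{\theta\ge0}\bigl\{\avg{\varphi_1(\theta)}+\theta(\avg{A_1}-d_1)\bigr\}.
\]
This minimum is attained in $[0,1]$, because $\varphi_1$ is constant for $\theta\ge1$. By \eqref{eq:region}, it is at least $d_1+d_2-\avg{A_1}$.
\end{IEEEproof}

Now let $(d_1,d_2)\in\Dc$ and $\varepsilon=9C_0/L$. If $d_{k'}<\varepsilon$ for some $k$, serve only user $k$, at rate $(\avg{A_k}L-C)^+$. Otherwise, apply Lemma~\ref{lem:alloc} with $k=1$ to $(d_1,d_2-\varepsilon)$, and with $k=2$ to $(d_1-\varepsilon,d_2)$. Put $R_k=d_kL-6C_0$. By \eqref{eq:HTF},
\[
H_k\le d_{k'}L-8C_0\le R_{k'},\qquad R_k+H_k\le\avg{A_k}L-5C_0<T_k,
\]
and
\[
R_1+R_2\le(\avg{A_k}+f_{k'})L-3C_0<T_k+F_{k'} .
\]
Lemma~\ref{lem:inner} now completes the proof of Theorem~\ref{thm:region}.

\subsection{The Kakeya mode}\label{sec:kakeya}
We need a function whose graph has a small projection in every direction but one. The next lemma is a complex version of the digit constructions of thin Kakeya sets by Sawyer \cite{Sawyer} and Keich \cite{Keich}. Let $\square$ be the half-open unit square centred at $0\in\mathbb C$, and let $\jmath=\sqrt{-1}$.

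\begin{lemma}\label{lem:kakeya}
For each integer $m\ge1$ there is a measurable function $\Gamma:\square\to\mathbb C$ with $|\Gamma|\le C$ and the following property. For every $\zeta\in\mathbb C$ there is $r\in\{0,\dots,m-1\}$ such that, on each of the $4^r$ dyadic subsquares of side $2^{-r}$, the function $s\mapsto\Gamma(s)-\zeta s$ varies by at most
\[
C(1+|\zeta|)^2\,2^{-r}/\sqrt m .
\]
Here $C$ is an absolute constant.
\end{lemma}
\begin{IEEEproof}
Consider the spiral $\omega(x)=\sqrt{x/m}\,\exp(\jmath\sqrt x)$ for $0\le x<m$. If $x\le x'\le x+1$, then
\[
|\omega(x')-\omega(x)|\le(\sqrt{x'}-\sqrt x)(1+\sqrt x)/\sqrt m\le2/\sqrt m .
\]
Put $\zeta_i=\omega(i)/(1-|\omega(i)|)$ for integers $0\le i<m$, and $\zeta_i=\zeta_{m-1}$ for $i\ge m$.

Given $\zeta$, let $\omega_0=\zeta/(1+|\zeta|)$. Then $\zeta=\omega_0/(1-|\omega_0|)$ and $1-|\omega_0|=(1+|\zeta|)^{-1}$. Moving from $\omega_0$ straight toward the origin, we meet the spiral at some point $\omega(x)$ within distance $2\pi/\sqrt m$. Let $r=\lfloor x\rfloor$. For $r\le i<m$ we have
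\[
|\omega(i)-\omega_0|\le\frac{9(1+i-r)}{\sqrt m},\qquad
\frac{1-|\omega_0|}{1-|\omega(i)|}\le\frac{1-\sqrt{r/m}}{1-\sqrt{i/m}}\le2\,\frac{m-r}{m-i}\le2(1+i-r).
\]
Putting the two fractions over a common denominator gives
\begin{equation}\label{eq:path}
|\zeta_i-\zeta|\le\frac{|\omega(i)-\omega_0|}{(1-|\omega(i)|)(1-|\omega_0|)}\le\frac{18(1+|\zeta|)^2(1+i-r)^2}{\sqrt m}.
\end{equation}
The final bound also holds for $i\ge m$, since then $\zeta_i=\zeta_{m-1}$.

Expand $s\in\square$ in binary as $s=-\frac{1+\jmath}2+\sum_{i\ge0}2^{-i-1}\epsilon_i$, with digits $\epsilon_i\in\{0,1,\jmath,1+\jmath\}$. Define
\[
\Gamma(s)=\sum_{i\ge0}2^{-i-1}\epsilon_i\zeta_i .
\]
Taking $\zeta=0$ and $r=0$ in \eqref{eq:path} shows that $|\Gamma|\le C$. Up to a constant, $\Gamma(s)-\zeta s$ equals $\sum_i2^{-i-1}\epsilon_i(\zeta_i-\zeta)$. The digits with $i<r$ are fixed on a dyadic subsquare of side $2^{-r}$. Summing \eqref{eq:path} over $i\ge r$ proves the claim.
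\end{IEEEproof}

Consider a slot with $I_1=N$, $I_2\ne N$ and $0<A_1\le A_2$. Let $K=4m\le A_1L$, and send
\[
\bv=4^m\rho^{-A_1/2}[b_1\ \ b_2]^\T .
\]
After the slot the transmitter knows $\gv$. It chooses an orthonormal basis $\wv,\wv^\perp$, as a function of $\gv$, with $\gv^\T\wv=\|\gv\|$ and $\gv^\T\wv^\perp=0$. It writes $[b_1\ \ b_2]^\T=s_1\wv+s_2\wv^\perp$, where $s_1\in\square$ because $|s_1|\le\sqrt2/5$. The description $\eta_1$ is the Gaussian integer nearest to
\[
\chi\triangleq4^m\bigl(s_2-\Gamma(s_1)\bigr).
\]

\subsubsection{The bounds on $H_1$ and $F_2$}
Since $|\chi|\le C4^m$, we have $H(\eta_1)\le K+C$. The signal at receiver 2 is $\xi=4^m\rho^{(A_2-A_1)/2}\|\gv\|s_1$. Neither the unitary change of basis nor the subtraction of $\Gamma(s_1)$ from $s_2$ changes the joint differential entropy. Hence $h(\xi,\chi|\Omega)\ge2K+(A_2-A_1)L-C$. Inequalities \eqref{eq:F} and \eqref{eq:joint} apply as before, and give $F_2\ge(A_2-A_1)L+K-C$.

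\subsubsection{The bound on $T_1$}
Put $\mu=\hv^\T\wv^\perp$ and $\zeta=-\hv^\T\wv/\mu$. The interference at receiver 1 is
\[
\rho^{A_1/2}\hv^\T\bv=\mu\bigl[\chi+4^m(\Gamma(s_1)-\zeta s_1)\bigr].
\]
Fix $\Omega$, and take $r$ from Lemma~\ref{lem:kakeya}. Revealing the dyadic subsquare that contains $s_1$ costs at most $2r$ bits. This subsquare and $\eta_1$ determine the interference up to an error of at most
\[
|\mu|\bigl(1+C(1+|\zeta|)^24^m2^{-r}/\sqrt m\bigr).
\]
Note that $4^m2^{-r}/\sqrt m\ge1$. With $X$ as in Section~\ref{sec:modes}, the entropy of $X$ given $(y,a,\eta_1)$ and this value of $\Omega$ is therefore at most
\[
2r+\log\Bigl(C(1+|\mu|^2)(1+|\zeta|)^4\,2^{K-2r}/m\Bigr)=K-\log m+\log\bigl(C(1+|\mu|^2)(1+|\zeta|)^4\bigr).
\]
The last logarithm has a finite mean that does not depend on $\rho$, because $\hv^\T\wv$ and $\hv^\T\wv^\perp$ are i.i.d.\ $\mathcal{CN}(0,1)$. Hence $T_1\ge A_1L-K+\log K-C$. This proves the last row of Table~\ref{tab:modes}.

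\subsubsection{The effect on the other quantities}
The bounds on $H_2$ and $T_2$ do not involve the mode of $\bv$. The interference at receiver 1 now has power at most $2^K$, in place of the bounded residual \eqref{eq:resid}. So the lower bound on $F_1$ in this slot drops by at most $K$.

\subsection{Achieving the $\log\log\rho$ gain}\label{sec:gain}
Suppose that $\Dc$ has a sum-rate edge, that $S_1<S_2$, and that $\nu=\nu_1>0$. Let $(d_1,d_2)$ be the midpoint of the edge.

Every constraint of \eqref{eq:region} with $k=2$ that bounds the rates from above is strict at this point. For $\theta=0$ this follows from $S_1<S_2$. For $\theta>0$, and for $d_2\le\avg{A_2}$, it follows because the edge contains points with the same sum and a larger $d_2$. We can therefore fix a small $\delta>0$ with three properties:
\begin{itemize}
\item $(d_1+\delta,d_2-\delta)\in\Dc$;
\item $(d_1,d_2+\delta)$ satisfies \eqref{eq:region} for $k=2$;
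\item $\delta$ is smaller than every positive value of $A_1$.
\end{itemize}
Apply Lemma~\ref{lem:alloc} to the first point with $k=1$, and to the second point with $k=2$. This gives modes with
\begin{align*}
\ell_1&\le\min\{d_2,\avg{A_1}-d_1\}-\delta,& d_\Sigma&\le\avg{A_1}+f_2,\\
\ell_2&\le\min\{d_1,\avg{A_2}-d_2-\delta\},& d_\Sigma+\delta&\le\avg{A_2}+f_1 .
\end{align*}

In the states counted by $\nu_1$ we have $p_1=q_1=A_1$, so $\bv$ is quiet there. Switch it to the Kakeya mode, with $K=4\lfloor\delta L/12\rfloor\le\delta L/3$. For some constant $C_1>0$, we then have
\begin{align*}
H_1&\le\ell_1L+\nu K+C_1,& T_1&\ge\avg{A_1}L-\nu K+\nu\log K-C_1,& F_2&\ge f_2L+\nu K-C_1,\\
H_2&\le\ell_2L+C_1,& T_2&\ge\avg{A_2}L-C_1,& F_1&\ge f_1L-\nu K-C_1 .
\end{align*}
Take $R_1=d_1L+\nu\log K-3C_1$ and $R_2=d_2L$. We check the six conditions \eqref{eq:inner} for large $\rho$.
\begin{itemize}
\item $R_1+R_2<T_1+F_2$ holds because $d_\Sigma\le\avg{A_1}+f_2$ and the terms $\nu K$ cancel.
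\item $H_2\le R_1$ holds because $\ell_2\le d_1$ and $\nu\log K\to\infty$.
\item Each of the other four has a margin of $\delta L$, against losses of at most $2K+C\le\frac23\delta L+C$.
\end{itemize}
By Lemma~\ref{lem:inner} the pair is achievable. Since $\log K\ge\log L-C$, we conclude that
\[
C_\Sigma(\rho)\ge d_\Sigma\log\rho+\nu\log\log\rho-C .
\]
The case $S_2<S_1$ is symmetric. This completes the proof of Theorem~\ref{thm:sum}.

\begin{thebibliography}{99}
\bibitem{MAT} M.~A. Maddah-Ali and D.~Tse, ``Completely stale transmitter channel state information is still very useful,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~7, 2012.
\bibitem{YKGY} S.~Yang, M.~Kobayashi, D.~Gesbert, and X.~Yi, ``Degrees of freedom of time correlated MISO broadcast channel with delayed CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~1, 2013.
\bibitem{GJ} T.~Gou and S.~A. Jafar, ``Optimal use of current and outdated channel state information: Degrees of freedom of the MISO BC with mixed CSIT,'' arXiv:1203.1301, 2012.
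\bibitem{LSW} A.~Lapidoth, S.~Shamai, and M.~Wigger, ``On the capacity of fading MIMO broadcast channels with imperfect transmitter side-information,'' arXiv:cs/0605079, 2006.
\bibitem{DJ} A.~Gholami Davoodi and S.~A. Jafar, ``Aligned image sets under channel uncertainty: Settling a conjecture by Lapidoth, Shamai and Wigger on the collapse of degrees of freedom under finite precision CSIT,'' arXiv:1403.1541, 2014.
\bibitem{TJSP} R.~Tandon, S.~A. Jafar, S.~Shamai, and H.~V. Poor, ``On the synergistic benefits of alternating CSIT for the MISO BC,'' arXiv:1208.5071, 2012.
\bibitem{CE} J.~Chen and P.~Elia, ``Toward the performance vs.\ feedback tradeoff for the two-user MISO broadcast channel,'' arXiv:1306.1751, 2013.
\bibitem{RHC} B.~Rassouli, C.~Hao, and B.~Clerckx, ``DoF analysis of the MIMO broadcast channel with alternating/hybrid CSIT,'' arXiv:1601.07325, 2016.
\bibitem{CEJ} J.~Chen, P.~Elia, and S.~A. Jafar, ``On the vector broadcast channel with alternating CSIT: A topological perspective,'' arXiv:1402.5912, 2014.
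\bibitem{ZhangGDoF} T.~Zhang \emph{et al.}, ``The generalized degrees-of-freedom region of the two-user MIMO broadcast channel with delayed CSIT,'' \emph{IEEE Trans. Inf. Theory}, doi:10.1109/TIT.2023.3344480.
\bibitem{DYJ} A.~Gholami Davoodi, B.~Yuan, and S.~A. Jafar, ``GDoF of the MISO BC: Bridging the gap between finite precision and perfect CSIT,'' arXiv:1602.02203, 2016.
\bibitem{VMA} A.~Vahid, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Approximate capacity region of the two-user MISO broadcast channels with delayed CSIT,'' arXiv:1405.1143, 2014.
\bibitem{ZY} Z.~Zhang and R.~W. Yeung, ``On characterization of entropy function via information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~4, 1998.
\bibitem{YYGK} X.~Yi, S.~Yang, D.~Gesbert, and M.~Kobayashi, ``The degrees of freedom region of temporally-correlated MIMO networks with delayed CSIT,'' arXiv:1211.3322, 2012.
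\bibitem{EK} A.~El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.
\bibitem{Sawyer} E.~Sawyer, ``Families of plane curves having translates in a set of measure zero,'' \emph{Mathematika}, vol.~34, 1987.
\bibitem{Keich} U.~Keich, ``On $L^p$ bounds for Kakeya's maximal functions and the Minkowski dimension in $\mathbb R^2$,'' \emph{Bull. London Math. Soc.}, vol.~31, 1999.
\end{thebibliography}

\end{document}
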